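\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tl}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Radon numbers and the order of the fractional Helly number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holmsen and Lee bounded the fractional Helly number of a convexity space with Radon number $r$ by roughly $r^{r^{\log r}}$. We show that it is $O(2^r)$, which is best possible up to the constant factor. A bound of this order was previously known only under a separation axiom. We also show that the largest possible colorful Helly number is $2^{r+O(\log^2 r)}$.
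\end{abstract}

\maketitle

\section{Introduction}

Among any $d+2$ points in $\mathbb{R}^d$ one can find two disjoint subsets whose convex hulls meet. This is Radon's lemma, and Levi \cite{levi} observed that Helly's theorem follows from it by an argument which uses no geometry. It is natural to ask which other theorems of convexity are formal consequences of Radon's lemma, and with what loss in the parameters.

We consider this question for the {\em fractional Helly theorem} of Katchalski and Liu \cite{katch-liu}: if a positive fraction of the $(d+1)$-tuples in a finite family of convex sets in $\mathbb{R}^d$ intersect, then a positive fraction of the sets have a common point. This theorem is the main tool behind the $(p,q)$ theorem of Alon and Kleitman \cite{pq-alon} and its abstract versions \cite{akmm}.

\medskip

A {\em convexity space} consists of a non-empty set $X$ and an intersection-closed family $\mathcal{C}$ of subsets of $X$, the {\em convex sets}, which includes $\emptyset$ and $X$. We write $\conv(Y)$ for the smallest convex set containing $Y$. The {\em Radon number} is the least $r$ such that any $r$ points can be split into two parts with intersecting convex hulls. The {\em Helly number} is the least $h$ such that every finite non-intersecting family of convex sets has a non-intersecting subfamily with at most $h$ members. Answering a question of Kalai, Holmsen and Lee proved the following.

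\begin{theorem*}[\cite{HL}, Theorem 1.1]
For each $r\geq 3$ there is an integer $m$ such that, for every $\alpha\in(0,1)$, the following holds with some $\beta=\beta(\alpha,r)>0$. If a family of $n\geq m$ convex sets in a space with Radon number at most $r$ has at least $\alpha\binom nm$ intersecting $m$-tuples, then some $\beta n$ of its members intersect.
\end{theorem*}

Let $m(r)$ denote the least such $m$, the {\em fractional Helly number} of the class of spaces with Radon number at most $r$. The proof in \cite{HL} bounds $m(r)$ by roughly $r^{r^{\lceil\log_2 r\rceil}}$, and to our knowledge this has remained the best general bound (see the survey \cite{survey}).

More is known for {\em separable} spaces, where each convex set is an intersection of convex sets with convex complements. For these, Holmsen and Pat\'akov\'a \cite{HP} obtained the bound $2^r$ by extending a method of B\'ar\'any and Matou\v{s}ek \cite{lattice}. They pointed out that axis-parallel boxes require exponential growth (of order $2^r/\sqrt r$), and that they knew of no non-separable space whose fractional Helly number is asymptotically larger than $2^r$. Their argument relies on the VC-dimension of the halfspaces, as does the recent progress on Tverberg numbers in \cite{CHJL, KS}. A general convexity space need not have any non-trivial halfspaces.

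\subsection*{Results}
Our main result determines the order of magnitude of $m(r)$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $r\geq 3$,
\[2^{r-1}-1\leq m(r)\leq C\,2^r.\]
\end{theorem}

{\em Remark.} The plan for the upper bound is as follows. Ramsey's theorem and supersaturation reduce it to a statement about a symmetric family of $d$ pairs of convex sets, in which each pair becomes disjoint when it is intersected with a few sets from the other pairs. We call these sets a witness for the pair. The Radon number forbids $2^{r-1}-1$ pairs that avoid one another's witnesses, and this quickly gives $d=O(r2^r)$. Most of the work goes into removing the factor $r$. We do this by modifying the family until most pairs have witnesses that are well spread out.

\medskip

The constant $C$ is large. The quick argument gives an explicit bound, which is exact for Helly number two.

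\begin{theorem}\label{explicit}
Let $r\geq3$ and $h\geq 2$. For spaces with Radon number at most $r$ and Helly number at most $h$, the Holmsen--Lee theorem holds with
\[m=(2h-3)(2^{r-1}-2)+1.\]
For $h=2$ this equals $2^{r-1}-1$ and cannot be reduced.
\end{theorem}

In particular $m(3)=3$, and one might guess that $m(r)=2^{r-1}-1$ for all $r$. This is false.

\begin{theorem}\label{notexact}
For all sufficiently large $r$ we have $m(r)\geq 2^{r-1}$.
\end{theorem}

We also consider the colorful Helly theorem. Say that families $F_1,\dots,F_m$ satisfy the {\em colorful hypothesis} if $S_1\cap\dots\cap S_m\neq\emptyset$ whenever $S_i\in F_i$ for all $i$.

\begin{theorem}\label{colorful}
Let $r\geq 3$ and $m\geq 2^r(10^8r^4)^{\lceil\log_2 r\rceil}$. If finite families $F_1,\dots,F_m$ of convex sets in a space with Radon number at most $r$ satisfy the colorful hypothesis, then one of them is intersecting. This can fail for $m=2^{r-1}-2$.
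\end{theorem}

{\em Remark.} The previous bound on the number of colors was again roughly $r^{r^{\lceil\log_2 r\rceil}}$ \cite{HL}, and improving it is posed as a problem in \cite{survey}. Theorem \ref{colorful} shows that the truth is $2^{(1+o(1))r}$.

\subsection*{Outline of paper}
In section \ref{sec:nerves} we describe a configuration that the Radon number forbids, and in section \ref{sec:colorful} we use it to prove the colorful Helly theorem. Section \ref{sec:fractional} reduces the fractional Helly theorems to a lemma on symmetric nerves, whose proof is completed in section \ref{sec:spread}. All lower bounds are proved in section \ref{sec:lower}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Families of convex sets are finite and indexed, so repetitions are allowed. In sections \ref{sec:nerves}--\ref{sec:spread} they belong to a space with Radon number at most $r$. The {\em nerve} $K$ of a family $(C_v)_{v\in V}$ has vertex set $V$, and its {\em faces} are the sets $\sigma\subset V$ with $\bigcap_{v\in\sigma}C_v\neq\emptyset$. Given disjoint pairs of vertices $p_i=\{a_i,b_i\}$ and a set of indices $J$, put
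\[A_J=\{a_j: j\in J\},\qquad P_J=\textstyle\bigcup_{j\in J}p_j.\]
A {\em selection} of $J$ is a subset of $P_J$ with exactly one vertex from each $p_j$, $j\in J$.

\section{A forbidden configuration}\label{sec:nerves}

The Radon number enters our upper bounds only through the next two lemmas.

\begin{lemma}[Levi \cite{levi}]\label{levi}
The Helly number is at most $r-1$. That is, every non-face of a nerve contains a non-face with at most $r-1$ vertices.
\end{lemma}

\begin{lemma}\label{forbidden}
Let $0\leq k<r$, and let $G$ be a set of vertices disjoint from $P_J$. Suppose that
\begin{enumerate}[(i)]
\item $G\cup z$ is a face for every selection $z$ of $J$,
\item $G\cup p_j$ is a non-face for every $j\in J$, and
\item there are pairwise disjoint $G_1,\dots,G_k\subset G$ such that each $(G\setminus G_t)\cup P_J$ is a face.
\end{enumerate}
Then $|J|<2^{r-k-1}$. If $k=0$, so that (iii) is void, then $|J|\leq 2^{r-1}-2$.
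\end{lemma}

\begin{proof}
There are $2^{r-k-1}$ unordered partitions of $\{k+1,\dots,r\}$ into two possibly empty parts. Suppose each of them can be assigned its own index $j\in J$, and denote it by $\{B_j,B_j'\}$. For $t\leq k$ put $\sigma_t=(G\setminus G_t)\cup P_J$, and for $t>k$ put
\[\sigma_t=G\cup\{a_j:t\in B_j\}\cup\{b_j:t\in B'_j\}.\]
These are faces, so we may choose points $x_t\in\bigcap_{v\in\sigma_t}C_v$. There is a partition $[r]=B\cup B'$ into non-empty parts and a point $x\in\conv\{x_t\}_{t\in B}\cap\conv\{x_t\}_{t\in B'}$. (If two of the points coincide, place them in different parts.)

We have $x\in C_v$ whenever $v$ belongs to all the $\sigma_t$ in one of the two parts. This applies to each $v\in G$, which is missing from at most one $\sigma_t$. It also applies to $a_j$ and $b_j$, where $j$ is assigned to the restriction of $\{B,B'\}$ to $\{k+1,\dots,r\}$. This contradicts (ii). When $k=0$, the partition with an empty part needs no index.
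\end{proof}

{\em Remark.} The idea of indexing color classes by partitions comes from \cite{HL}. What matters in section \ref{sec:spread} is that each face in (iii) halves the bound.

\section{A colorful Helly theorem}\label{sec:colorful}

We will repeatedly halve the families by intersecting their members in pairs. We need the following result, whose case $k=2$ is the Sauer--Shelah lemma.

\begin{lemma}[Karpovsky--Milman \cite{KM}]\label{KM}
If no projection of $\mathcal Y\subset[k]^n$ to $s$ coordinates equals $[k]^s$, then $|\mathcal Y|\leq\sum_{j<s}\binom nj(k-1)^{n-j}$.
\end{lemma}

\begin{lemma}\label{random-pairs}
Suppose every selection of $[d]$ is a face, and let $2^r\leq n\leq d/2$. For $I\subset[d]$ let $\ell(I)$ be the minimum of $|I\setminus I'|$ over all $I'\subset I$ such that $P_{I'}$ is a face. If $I$ is a uniformly random $n$-element subset of $[d]$, then $\Ex\,\ell(I)\leq 48rn^2/d$.
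\end{lemma}

\begin{proof}
Expose the elements of $I$ in random order, starting with $I'=\emptyset$. At each moment let $T\subset[d]$ be the set of unexposed indices, and let $\mathcal A$ be the set of selections $z$ of $T$ for which $P_{I'}\cup z$ is a face. Call $i\in T$ {\em bad} if $P_{I'}\cup z\cup p_i$ is a non-face for more than half of the $z\in\mathcal A$. The next exposed index is added to $I'$ unless it is bad. Each step reduces $|\mathcal A|/2^{|T|}$ by a factor of at most two, so $|\mathcal A|\geq 2^{|T|-n}$ throughout, and $P_{I'}$ remains a face. Since $|T|\geq d/2$, it suffices to show that the number $b$ of bad indices never exceeds $24rn$.

Choose $z\in\mathcal A$ uniformly. Independently, let $J$ contain each bad index with probability $1/r$, all choices being independent. Put
\[G=P_{I'}\cup(z\setminus P_J),\qquad J'=\{i\in J: G\cup p_i\text{ is a non-face}\}.\]
By Lemma \ref{levi}, a bad index lies in $J'$ with probability at least $\frac12\cdot\frac1r(1-\frac1r)^{r-1}$. Hence $\Ex|J'|\geq b/(6r)$.

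Now condition on $J$ and $G$, which determine $J'$. By Lemma \ref{forbidden}, the possible values of $z$ do not realize all selections of any $2^{r-1}$ indices of $J'$. By Lemma \ref{KM}, the number of possible restrictions of $z$ to $J'$ is therefore at most
\[\sum_{j<2^{r-1}}\binom{|J'|}{j}\leq 4^{2^{r-1}}(5/4)^{|J'|}\leq 2^{n+|J'|/2}.\]
Each index outside $J'$ contributes at most one bit to the entropy of $z$, so
\[|T|-n\leq H(z)=H(z\mid J)\leq |T|+n-\tfrac12\Ex|J'|.\]
Thus $\Ex|J'|\leq 4n$ and $b\leq 24rn$.
\end{proof}

\begin{lemma}\label{halving}
Let $k\leq r$ and $d\geq 10^8r^42^r$, and let $F_1,\dots,F_d$ be families of size $2k$ satisfying the colorful hypothesis. Split each $F_i$ into $k$ pairs, and let $F_i'$ consist of the $k$ intersections of these pairs. Then some subcollection of at least $d/(10^8r^4)$ of the $F'_i$ satisfies the colorful hypothesis.
\end{lemma}

\begin{proof}
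Let $\eta=(100r)^{-2}$ and $n=\lfloor\eta d/(96r)\rfloor$, so that $n\geq d/(2\cdot10^6r^3)\geq 50r2^r$. A vector $y\in[k]^d$ specifies one pair in each $F_i$, and for these pairs Lemma \ref{random-pairs} gives $\Ex\,\ell(I)\leq\eta n/2$. By averaging and Markov's inequality, there is an $n$-element set $I$ such that $\ell(I)\leq\eta n$ for at least half of the $y\in[k]^I$.

The set $I$ has at most $(e/\eta)^{\eta n}\leq e^{n/(50r)}$ subsets of size at most $\eta n$. Hence there is a set $I'\subset I$ of size $n'\geq n/2$ for which the vectors $y\in[k]^{I'}$ whose pairs together form a face make up a set $\mathcal Y$ of density at least
\[\tfrac12e^{-n/(50r)}>e^{-n/(16r)}\geq e^{-n'/(8k)}.\]
By Chernoff's bound, this exceeds the probability that a binomial variable with parameters $n'$ and $1/k$ is less than $s=\lceil n'/(2k)\rceil$. By Lemma \ref{KM}, some projection of $\mathcal Y$ to $s$ coordinates equals $[k]^s$. The corresponding families $F'_i$ satisfy the colorful hypothesis, and $s\geq n/(4r)\geq d/(10^8r^4)$.
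\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{colorful}]
Let $j=\lceil\log_2r\rceil$. If no $F_i$ is intersecting, then by Lemma \ref{levi} we may replace each $F_i$ by $2^j$ of its members, not necessarily distinct, with empty intersection. Apply Lemma \ref{halving} $j$ times. We are left with at least $2^r$ families which satisfy the colorful hypothesis, although each has the empty set as its only member. This is a contradiction.
\end{proof}

\section{A fractional Helly theorem}\label{sec:fractional}

A nerve with vertex set $P_{[d]}$ is {\em symmetric} if it is invariant under each of the $d$ transpositions $a_i\leftrightarrow b_i$. Our main lemma is the following.

\begin{lemma}\label{symmetric}
Let $K$ be a symmetric nerve in which $A_{[d]}$ is a maximal face.
\begin{enumerate}[(a)]
\item If the Helly number is at most $h$, where $h\geq2$, then $d\leq(2h-3)(2^{r-1}-2)$.
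\item We have $d<C2^r$, where the integer $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part (a)]
For each $i$ choose a minimal non-face in $A_{[d]}\cup\{b_i\}$. Every selection is a face by symmetry, so this non-face consists of $p_i$ and at most $h-2$ further vertices $a_j$. Draw an arc from $i$ to each such $j$. Every subgraph of the underlying graph has average degree at most $2h-4$, so the graph is $(2h-3)$-colorable and has an independent set $J$ with $|J|\geq d/(2h-3)$. Now apply Lemma \ref{forbidden} with $k=0$ and $G=A_{[d]\setminus J}$.
\end{proof}

Part (b) is proved in section \ref{sec:spread}. To deduce the theorems we use Ramsey's theorem and supersaturation, in the manner of \cite{lattice, GHP, HP}.

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{explicit}]
Let $m=C2^r$ or $m=(2h-3)(2^{r-1}-2)+1$, respectively, and let $d\geq m$. We claim that for some $N=N(d)$, any $d$ families of size $N$ satisfying the colorful hypothesis contain among them $d+1$ members with a common point.

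Order each family, and color each choice of members $a_i<b_i$ from the $i$th family, $i\in[d]$, by its nerve, viewed as a complex on $P_{[d]}$. The number of colors is bounded in terms of $d$. If $N$ is large, the product Ramsey theorem \cite{GRS} gives three members in each family such that all choices from these triples have the same nerve $K$. The middle member of the $i$th triple can serve both as $a_i$ and as $b_i$, so $K$ is symmetric. The face $A_{[d]}$ is not maximal by Lemma \ref{symmetric}, which proves the claim.

Suppose now that an $\alpha$-fraction of the $d$-tuples of a family $F$ intersect, and that $|F|$ is large in terms of $\alpha$ and $d$. By the Erd\H{o}s--Simonovits theorem \cite{ES}, a fraction $\delta(\alpha,d)>0$ of the $dN$-tuples of $F$ can be split into $d$ families of size $N$ satisfying the colorful hypothesis. By the claim and double counting, a fraction at least $\delta(\alpha,d)/\binom{dN}{d+1}$ of the $(d+1)$-tuples of $F$ intersect.

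If $m<m(r)$, we repeat this step from $d=m$ until we reach $m(r)$-tuples. Otherwise an $\alpha$-fraction of the $m(r)$-tuples intersect, by averaging. In both cases the Holmsen--Lee theorem gives an intersecting subfamily of size $\beta(\alpha,r)|F|$. Families of size bounded in terms of $\alpha$ and $r$ are covered by decreasing $\beta$.
\end{proof}

\section{Spreading the witnesses}\label{sec:spread}

In this section we prove Lemma \ref{symmetric}(b). Fix $K$ as in the lemma. We may assume that $d\geq 2^r$.

A {\em state} is a pair $(u,T)$ with $T\subset[d]$ and $u\subset P_{[d]\setminus T}$ such that $u\cup A_T\in K$. A {\em witness} for $i$ in this state is a set $R\subset T\setminus\{i\}$ such that
\[|R|\leq r\quad\text{and}\quad u\cup p_i\cup A_R\notin K.\]
By Lemma \ref{levi}, every index has a witness in the state $(\emptyset,[d])$.

A {\em measure} $\nu$ assigns non-negative weights to the subsets of $T$ of size at most $r$, and $|\nu|$ is its total mass. For $x\geq0$ and $Q\subset[d]$, define its {\em energy} and its {\em tail} outside $Q$ by
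\begin{align*}
\En_x(\nu)&=\sum_{R,R'}\nu(R)\nu(R')\,e^{x|R\cap R'|},\\
\Tl_{x,Q}(\nu)&=\sum_{R,R'}\nu(R)\nu(R')\big(e^{x|R\cap R'|}-e^{x|R\cap R'\cap Q|}\big).
\end{align*}
Both are non-decreasing in $x$. To interpret them, let $W\subset[d]$ contain each index independently with probability $e^{-x}$, and put
\[\chi_R=e^{x|R|}\,\mathbf 1[R\subset W],\qquad f_\nu=\sum_R\nu(R)\chi_R.\]
Let $\Pi_Q$ denote conditional expectation given $W\cap Q$. Then $\Pi_Q\chi_R=\chi_{R\cap Q}$ and $\Ex\,\chi_R\chi_{R'}=e^{x|R\cap R'|}$, so in the $L^2$ norm
\begin{equation}\label{L2}
\Ex f_\nu=|\nu|,\qquad \|f_\nu\|^2=\En_x(\nu),\qquad\|f_\nu-\Pi_Qf_\nu\|^2=\Tl_{x,Q}(\nu).
\end{equation}
This is the usual weighted second moment, familiar from percolation \cite{lyons} and related to the spread families of \cite{ALWZ}.

We aim for a state in which half of the indices have a probability measure of bounded energy on their witnesses. Lemma \ref{exchange} will produce new witnesses that avoid part of the old ones. Lemma \ref{descent} uses this to turn measures of energy about $e^{8xk}$ into measures of energy about $e^{xk}$. The number of indices lost is exponentially small in $k$ relative to $d$, so we can descend from $k\geq r$ to a constant.

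\subsection*{Changing the state}
We allow two kinds of moves, and each of them {\em transports} measures to the new state.

\smallskip
\noindent{\em Deletion.} Take $M\geq 4r$ pairwise disjoint sets $Z_1,\dots,Z_M\subset T$ of size at most $\Delta$. Choose one of them, $Z$, uniformly at random and pass to $(u,T\setminus Z)$. The {\em price} of this move is $2\Delta/M$. A set $R$ that meets $Z$ loses its weight. Otherwise its weight is divided by $1-n(R)/M$, where $n(R)$ is the number of sets $Z_s$ that $R$ meets.

\smallskip
\noindent{\em Freezing.} Pass to any state $(u',T\setminus Y)$ with $Y\subset T$ and $u'\supset u\cup A_Y$. The price is zero. The weight of each $R$ is moved to $R\setminus Y$.

\smallskip
If a measure is supported on witnesses for $i$ that avoid a given set, then so is its transport. A {\em procedure} is a sequence of boundedly many moves, each of which may depend on the earlier outcomes. It has {\em price} at most $\eps$ if the prices of the moves add up to at most $\eps$ in every run. It has {\em cost} at most $c$ if at most $c$ indices leave $T$ in every run.

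\begin{lemma}\label{transport}
If a procedure of price at most $\eps$ transports $\nu$ to $\nu'$, then
\[\Ex|\nu'|=|\nu|,\qquad\Ex\,\En_x(\nu')\leq\En_{x+\eps}(\nu),\qquad\Ex\,\Tl_{x,Q}(\nu')\leq\Tl_{x+\eps,Q}(\nu).\]
\end{lemma}

\begin{proof}
By induction it suffices to treat one move. The first assertion is immediate. Let $\kappa_x(R,R')$ be either of the kernels
\[e^{x|R\cap R'|}\qquad\text{and}\qquad e^{x|R\cap R'\cap Q|}\big(e^{x|(R\cap R')\setminus Q|}-1\big).\]
Neither increases when $R$ and $R'$ are replaced by subsets, which settles freezing. Both are non-negative, and both are positive semidefinite by the Schur product theorem.

Consider a deletion with price $\eps=2\Delta/M$. The number $c$ of sets $Z_s$ that meet both $R$ and $R'$ is at most $b(R,R')=\sum_s|R\cap Z_s||R'\cap Z_s|$. Since $n(R),n(R')\leq M/4$, we have
\[\frac{1-(n(R)+n(R')-c)/M}{(1-n(R)/M)(1-n(R')/M)}\leq1+\frac{2c}M,\]
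and hence $\Ex\,\nu'(R)\nu'(R')\leq\nu(R)\nu(R')e^{2b(R,R')/M}$.

The kernel $b$ is positive semidefinite. So is $\Delta|R\cap R'|-b(R,R')$, because the $Z_s$ are disjoint and the matrix $\sum_s\mathbf 1_{Z_s}\mathbf 1_{Z_s}^{\top}$ therefore has norm at most $\Delta$. By the Schur product theorem,
\[\kappa_x\cdot\big(e^{\eps|R\cap R'|}-e^{2b/M}\big)=\kappa_x\cdot e^{2b/M}\cdot\big(e^{2(\Delta|R\cap R'|-b)/M}-1\big)\]
is positive semidefinite. It follows that
\[\Ex\sum_{R,R'}\nu'(R)\nu'(R')\kappa_x(R,R')\leq\sum_{R,R'}\nu(R)\nu(R')\kappa_x(R,R')e^{\eps|R\cap R'|}.\]
Finally, $\kappa_x(R,R')e^{\eps|R\cap R'|}\leq\kappa_{x+\eps}(R,R')$ for all $R$ and $R'$.
\end{proof}

Put $\rho_y(\nu)=\En_y(\nu)-2|\nu|+1$. In the setting of Lemma \ref{transport} we have
\begin{equation}\label{risk}
\rho_y(\nu)\geq\rho_0(\nu)=(|\nu|-1)^2,\qquad\Ex\,\rho_y(\nu')\leq\rho_{y+\eps}(\nu).
\end{equation}
In particular, $\nu'=0$ with probability at most $\rho_\eps(\nu)$. As $\En_y(\nu)$ is convex in $y$, we also have
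\begin{equation}\label{convex}
\rho_y(\nu)\leq\tfrac yx\,\En_x(\nu)\qquad\text{if }|\nu|=1\text{ and }0<y\leq x.
\end{equation}

\subsection*{Finding new witnesses}
Let $\xi=1/4000$. From now on $k$ denotes a multiple of $200$ with $k\geq k_0$, where $k_0$ is a sufficiently large absolute constant, itself a multiple of $200$. We write
\[\lambda=\lambda_k=2^{k/200},\qquad x_k=\xi-1/k.\]
Note that $\lambda_{8k}=\lambda^8$, that $x_k\geq\xi/2$, and that $4e^{8\xi k}\leq\lambda$.

\begin{lemma}\label{exchange}
Let $k<r$, let $(u,T)$ be a state, and let $I\subset T$. For each $i\in I$, suppose we are given a set $N_i\subset[d]$ and pairwise disjoint sets $S_{i1},\dots,S_{ik}\subset[d]$ with union $S_i$, such that $D_i=\{i\}\cup N_i\cup S_i$ has size at most $\lambda^{40}$. Suppose also that there is a probability measure $\nu_i$ on witnesses for $i$ avoiding $N_i$, with $\En_{\xi/2}(\nu_i)\leq\lambda$.

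Then there is a procedure of price at most $4\lambda^{-20}$ and cost at most $4\lambda^{-20}d$ which produces a state $(u',T')$ and sets $I''\subset I'\subset I\cap T'$ such that
\begin{enumerate}[(i)]
\item $\Ex|I\setminus I'|\leq\lambda^{-18}d$, and each $i\in I'$ has a witness avoiding $N_i$;
\item $|I''|\geq|I'|/k$, and each $i\in I''$ has a witness avoiding $N_i\cup S_{it}$ for some $t\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing $\{i\}\cup N_i$ from the sets $S_{it}$ changes nothing, so assume that $S_i$ is disjoint from $\{i\}\cup N_i$. Put
\[\Delta=\lambda^{40},\qquad M=\lceil\lambda^{-60}d\rceil,\qquad n=\lceil\lambda^{-120}d\rceil,\qquad\eps=4\lambda^{-20}.\]
Since $d\geq2^r>\lambda^{200}$, we have $M\geq2^{0.7r}\geq4r$. We will make at most $n$ deletions with parameters $M$ and $\Delta$, and then freeze at most $M\Delta$ indices. The price is thus at most $2n\Delta/M\leq\eps$, and the cost is at most $(n+M)\Delta\leq4\lambda^{-20}d$.

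\smallskip
{\em The deletions.} Let $T$ and $\nu_i$ denote the current set and the current transported measures. We maintain a set $J$, initially empty, and sets $u_1,\dots,u_k$, initially equal to $u$, such that every $(u_t,T)$ is a state. Call $i\in I\cap T$ {\em alive} if $\rho_\eps(\nu_i)\leq\frac12$. An {\em option} is a pair $(i,Z)$ such that $i$ is alive, $i\in Z\subset D_i\cap T$, and
\begin{equation}\label{option}
u_t\cup p_i\cup A_{(Z\cap S_i)\setminus S_{it}}\cup A_{T\setminus Z}\in K\qquad\text{for all }t\in[k].
\end{equation}
As long as $|J|<n$ and there are $M$ options with pairwise disjoint sets $Z$, we choose one of these $M$ options at random, call it $(j,Z^j)$, and delete $Z^j$. We add $j$ to $J$, and add $p_j\cup A_{(Z^j\cap S_j)\setminus S_{jt}}$ to $u_t$ for each $t$. By \eqref{option}, every $(u_t,T)$ is still a state.

\smallskip
{\em The deletions usually stop early.} When $(j,Z^j)$ is chosen, let $\mu_j$ be the image of $\nu_j$, as it was just before this deletion, under $R\mapsto R\setminus Z^j$. Then $\rho_\eps(\mu_j)\leq\frac12$. The sets in the support of $\nu_j$ avoid $\{j\}\cup N_j$, so every $R$ in the support of $\mu_j$ satisfies
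\[u\cup p_j\cup A_{Z^j\cap S_j}\cup A_R\notin K.\]
Transport $\mu_j$ through the later deletions, and let $J'$ be the set of $j\in J$ for which the result is non-zero. By \eqref{risk}, a chosen index belongs to $J'$ with conditional probability at least $\frac12$, so $\Ex|J'|\geq\frac12\Ex|J|$.

When the deletions have stopped, put
\[G=u\cup A_T\cup\bigcup_{j\in J}A_{Z^j\cap S_j},\qquad G_t=\bigcup_{j\in J}A_{Z^j\cap S_{jt}}.\]
The sets $Z^j$ are pairwise disjoint and $j\in Z^j\setminus S_j$. Therefore $G$ is disjoint from $P_J$, and the $G_t$ are pairwise disjoint. We check the conditions of Lemma \ref{forbidden} for $J'$. The set $G\cup A_J$ lies in the face given by the starting state, so (i) follows from the symmetry of $K$. Condition (ii) follows from the definition of $J'$. Condition (iii) holds because $(G\setminus G_t)\cup P_J=u_t\cup A_T$. Hence $|J'|<2^{r-k-1}$ in every run. It follows that $\Ex|J|\leq2^{r-k}$, and
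\[\Pr(|J|=n)\leq2^{r-k}/n\leq\lambda^{-80}.\]
If $|J|=n$, we end the procedure with $I'=I''=\emptyset$.

\smallskip
{\em The freezing.} Otherwise take a maximal collection of options with pairwise disjoint sets $Z$, and let $Y$ be the union of these sets. Then $|Y|\leq M\Delta$. Let $I'$ consist of the alive indices outside $Y$. For $i\in I'$ the pair $(i,(D_i\cap T)\setminus Y)$ is not an option, by maximality, so \eqref{option} fails for some $t=t(i)$. This says that
\[(u_t\cup A_Y)\cup p_i\cup A_{R}\notin K,\qquad\text{where } R=T\setminus(Y\cup\{i\}\cup N_i\cup S_{it}).\]
Let $t$ be a most frequent value of $t(i)$, let $I''=\{i\in I':t(i)=t\}$, and pass to the state $(u_t\cup A_Y,T\setminus Y)$. Conclusion (ii) now follows from Lemma \ref{levi}.

An alive index has $\nu_i\neq0$, so every $i\in I'$ has a witness avoiding $N_i$. By \eqref{risk}, \eqref{convex} and Markov's inequality, the probability that $\rho_\eps(\nu_i)>\frac12$ when the deletions stop is at most $8\eps\lambda/\xi$. Altogether
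\[\Ex|I\setminus I'|\leq\big(\lambda^{-80}+4\lambda^{-20}+32\xi^{-1}\lambda^{-19}\big)d\leq\lambda^{-18}d.\qedhere\]
\end{proof}

\subsection*{Lowering the energy}
A probability measure $\nu$ is {\em $k$-good} if there is a set $Q\subset[d]$, its {\em core}, such that
\[|Q|\leq k\lambda_k^4,\qquad\En_{x_k}(\nu)\leq4e^{\xi k},\qquad\Tl_{x_k,Q}(\nu)\leq\lambda_k^{-1}.\]

\begin{lemma}\label{descent}
Let $(u,T)$ be a state and $I\subset T$. Suppose each $i\in I$ has a witness avoiding a given set $N_i$ with $|N_i|\leq\lambda^5$. Then there is a procedure of price at most $\lambda^{-8}$ and cost at most $\lambda^{-8}d$ after which all $i\in I$, apart from an expected number of at most $d/\lambda$ exceptions, still belong to $T$ and have a $k$-good measure on witnesses avoiding $N_i$.
\end{lemma}

\begin{proof}
If $k\geq r$ no move is needed, since the point mass at a witness $R$ is $k$-good with core $R$. By downward induction we may therefore assume that $k<r$ and that the lemma holds for $8k$. Put $L=\lambda^4$.

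\smallskip
{\em The procedure.} Each index of $I$ is {\em active}, {\em finished} or {\em discarded}, and at first all are active. An active index $i$ carries sets $S_i\subset U_i$, both initially empty. At the start of each round it belongs to $T$ and has a witness avoiding
\[N_i^*=N_i\cup(U_i\setminus S_i).\]
We perform $\lambda^6$ rounds, each consisting of three steps.
\begin{enumerate}
\item Apply the lemma for $8k$ to the active indices and the sets $N_i^*$, and discard the exceptions. Each active $i$ now has an $8k$-good measure $\nu_i$, with core $Q_i$, on witnesses avoiding $N_i^*$.
\item For each active $i$ with $|S_i|<k$, {\em save} the current $(\nu_i,Q_i,U_i,S_i)$, and then replace both $U_i$ and $S_i$ by $U_i\cup Q_i$. This can only shrink $N_i^*$. After its $L$th save the index is finished.
\item For each active $i$, split $S_i$ into $k$ possibly empty parts $S_{it}$ whose sizes differ by at most one. Apply Lemma \ref{exchange} with the sets $N_i^*$ and the measures $\nu_i$, and discard the active indices outside $I'$. For $i\in I''$ remove from $S_i$ the part $S_{it}$ given by that lemma. We call this a {\em success} for $i$.
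\end{enumerate}
We always have $|U_i|\leq L\cdot8k\lambda^{32}$, so $|\{i\}\cup N_i\cup U_i|\leq\lambda^{40}=\lambda_{8k}^5$. Also $\En_{\xi/2}(\nu_i)\leq4e^{8\xi k}\leq\lambda$. Hence both lemmas apply. The total price is at most $\lambda^6(\lambda^{-64}+4\lambda^{-20})\leq\lambda^{-8}$, and likewise the total cost is at most $\lambda^{-8}d$.

\smallskip
{\em Most indices finish.} The expected number of discarded indices is at most $\lambda^6(\lambda^{-8}+\lambda^{-18})d\leq2\lambda^{-2}d$. We always have $|S_i|\leq2^k$, and a success with $|S_i|\geq k$ multiplies $|S_i|$ by at most $1-\frac1{2k}$. An index therefore has at most $2k^2+1$ successes without an intervening save, and at most $3k^2L$ in total. If $w$ indices are still active at the end, then every round had at least $w/k$ successes. Thus $\lambda^6w/k\leq3k^2Ld$, that is, $w\leq3k^3\lambda^{-2}d$.

\smallskip
{\em The saved measures survive.} Fix $i$. Let $Q^j,U^j,S^j$ be the sets from its $j$th save, and let $\nu^j$ be the measure from that save, transported to the final state. Condition on any history up to a $j$th save. The rest of the procedure has price at most $\lambda^{-8}\leq x_{8k}-x_k$, so Lemma \ref{transport}, \eqref{risk} and \eqref{convex} give
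\[\Ex\,\En_{x_k}(\nu^j)\leq\lambda,\qquad\Ex\,\Tl_{x_k,Q^j}(\nu^j)\leq\lambda^{-8},\qquad\Pr\big(|\nu^j|<\tfrac12\big)\leq8\xi^{-1}\lambda^{-7}.\]
Consider the conditions
\begin{equation}\label{survive}
\min_{j\leq L}|\nu^j|\geq\frac12,\qquad\frac8{L^2}\sum_{j=1}^L\En_{x_k}(\nu^j)+\frac8L\sum_{j=1}^L\Tl_{x_k,Q^j}(\nu^j)\leq\frac1\lambda.
\end{equation}
By the union bound and Markov's inequality, the probability that $i$ finishes and violates \eqref{survive} is at most $8\xi^{-1}\lambda^{-3}+16\lambda^{-2}$. So apart from an expected number of $O(k^3\lambda^{-2}d)$ exceptions, which is less than $d/\lambda$, every $i\in I$ is finished, belongs to $T$, and satisfies \eqref{survive}.

\smallskip
{\em Averaging.} For such an $i$ let $\nu=\frac1L\sum_j\nu^j/|\nu^j|$. This is a probability measure on witnesses avoiding $N_i$. We show that it is $k$-good with core $Q=\bigcup_jS^j$. Clearly $|Q|\leq kL$.

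Use \eqref{L2} with $x=x_k$, and write $f_j=f_{\nu^j}/|\nu^j|$. We have $U^{j+1}=U^j\cup Q^j$, where for $j=L$ we take this as a definition. Put $g=\frac1L\sum_j\Pi_{U^j}f_j$. Every $R$ in the support of $\nu^j$ satisfies $R\cap U^j\subset S^j$, and $|S^j|<k$. Hence $g$ is a convex combination of functions $\chi_R$ with $R\subset Q$ and $|R|<k$. In particular, $g$ depends only on $W\cap Q$, and $\|g\|\leq e^{\xi k/2}$. Moreover,
\[f_\nu-g=\frac1L\sum_{j=1}^L(\Pi_{U^{j+1}}-\Pi_{U^j})f_j+\frac1L\sum_{j=1}^L(f_j-\Pi_{U^{j+1}}f_j).\]
The terms of the first sum are pairwise orthogonal, since the sets $U^j$ increase. Using $Q^j\subset U^{j+1}$ and then \eqref{survive}, we get
\[\|f_\nu-g\|^2\leq\frac2{L^2}\sum_j\|f_j\|^2+\frac2L\sum_j\|f_j-\Pi_{Q^j}f_j\|^2\leq\frac1\lambda.\]
Therefore $\Tl_{x_k,Q}(\nu)\leq\|f_\nu-g\|^2\leq\lambda^{-1}$ and $\En_{x_k}(\nu)\leq(e^{\xi k/2}+1)^2\leq4e^{\xi k}$.
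\end{proof}

\begin{proof}[Proof of Lemma \ref{symmetric}(b)]
Apply Lemma \ref{descent} with $k=k_0$ to the state $(\emptyset,[d])$, with $I=[d]$ and all $N_i$ empty. Some run ends in a state $(u,T)$ in which at least $d/2$ indices $i\in T$ have a $k_0$-good measure on their witnesses.

Let $x=x_{k_0}$, and let $W\subset T$ contain each index independently with probability $e^{-x}$. By \eqref{L2} and the Cauchy--Schwarz inequality, each such $i$ has a witness inside $W$ with probability at least $\frac14e^{-\xi k_0}$. This event is independent of whether $i\in W$. Let $J$ be the set of indices in $T\setminus W$ that have a witness inside $W$. By the symmetry of $K$, Lemma \ref{forbidden} applies with $k=0$ and $G=u\cup A_W$. We conclude that
\[\frac d2\,(1-e^{-x})\,\frac{e^{-\xi k_0}}4\leq\Ex|J|<2^{r-1}.\]
Since $x$, $\xi$ and $k_0$ are absolute constants, the proof is complete.
\end{proof}

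\section{Lower bounds}\label{sec:lower}

Let $K$ be a simplicial complex on $[d]\times[n]$, where $n\geq3$, and call $\{i\}\times[n]$ the $i$th {\em row}. Following a standard construction (see e.g. \cite{survey}), we take the faces of $K$ as points, and the sets $\{\sigma\in K:\sigma\supset\tau\}$ with $\tau\subset[d]\times[n]$ as convex sets. The sets $C_v=\{\sigma\in K:v\in\sigma\}$ then have nerve $K$. Given faces $\sigma_1,\dots,\sigma_r$ and a partition $\pi=\{B,B'\}$ of $[r]$ into two non-empty parts, put
\[\sigma_\pi=\bigcap_{t\in B}\sigma_t\ \cup\ \bigcap_{t\in B'}\sigma_t.\]
The convex hulls of the two parts meet if and only if $\sigma_\pi\in K$. There are $2^{r-1}-1$ such partitions.

Call a row {\em special} if some $\sigma_t$ has at least two vertices in it. A non-special row {\em separates} $\pi$ if it contains two vertices of $\sigma_\pi$. In that case one of them lies in exactly the $\sigma_t$ with $t\in B$, and the other in exactly those with $t\in B'$. Such a row therefore meets every $\sigma_t$ and separates no other partition.

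In both examples below, every set with at most one vertex in each row is a face, and no face has more than $d+1$ vertices. So for each $m\leq d$, the fraction of intersecting $m$-tuples among the $dn$ sets $C_v$ stays bounded away from zero as $n\to\infty$, while no $d+2$ of the sets intersect. If the Radon number is at most $r$ for all $n$, it follows that $m(r)\geq d+1$.

\begin{proof}[Proof of the lower bounds in Theorems \ref{main}, \ref{explicit} and \ref{colorful}]
Let $d=2^{r-1}-2$, and let $K$ consist of the sets with at most one vertex in each row. No row is special, and there are more partitions than rows, so some $\sigma_\pi$ is a face. Hence the Radon number is at most $r$. The Helly number is two, since all minimal non-faces have two vertices. Finally, the rows give $d$ non-intersecting families that satisfy the colorful hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notexact}]
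Let $d=2^{r-1}-1$. For each $i\in[d]$ choose sets $Y_{i1},Y_{i2},Y_{i3}\subset[d]\setminus\{i\}$ of size $r^9$, uniformly and independently. Call a bijection $i\mapsto\pi_i$ from $[d]$ to the partitions {\em admissible} if every $Y_{is}$ contains a $j$ such that a part of $\pi_j$ is contained in a part of $\pi_i$.

For large $r$, at least $0.9d$ partitions have both parts of size at most $0.6r$. If $\pi_i$ is one of them, there are at most $2^{0.6r+1}$ suitable $j$, and $Y_{is}$ contains one with probability at most $2^{-0.39r}$. A fixed bijection is thus admissible with probability at most $2^{-0.39r\cdot3\cdot0.9d}<2^{-rd}<1/d!$. We fix sets $Y_{is}$ for which no bijection is admissible.

Let $K$ consist of the sets with at most one vertex in each row, together with the sets that have two vertices in one row $i$, at most one in every other row, and none in the rows of $Y_{is}$ for some $s\in[3]$. This is a simplicial complex. Suppose, for contradiction, that there are faces $\sigma_1,\dots,\sigma_r$ with $\sigma_\pi\notin K$ for all $\pi$.

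There are at most $r$ special rows, and they contain at most $2r^2$ vertices of $\bigcup_t\sigma_t$. Put $M_v=\{t:v\notin\sigma_t\}$, and note that $v\in\sigma_\pi$ exactly when $M_v$ lies in one part of $\pi$. If no row separates $\pi$, then one of the following holds.
\begin{itemize}
\item The set $\sigma_\pi$ contains a non-face consisting of at most four vertices in special rows. The sets $M_v$ of these vertices cover $[r]$.
\item The set $\sigma_\pi$ contains two vertices $v,v'$ of a special row $i$ and meets a row of each $Y_{is}$. Then $M_v$, $M_{v'}$ and the three sets $\{t:\sigma_t\text{ meets no row of }Y_{is}\}$ cover $[r]$.
\end{itemize}
In either case, each of the at most five covering sets lies in one part of $\pi$. There are $O(r^8)$ possible covers, and hence fewer than $r^9$ such partitions.

It follows that more than $d-r^9$ rows separate a partition, and these rows meet every $\sigma_t$. So each $\sigma_t$ meets a row of each $Y_{is}$, which means that there are no special rows at all. Every partition is then separated by a row, and we obtain a bijection $i\mapsto\pi_i$ in which $i$ is the only row containing two vertices of $\sigma_{\pi_i}$. As $\sigma_{\pi_i}\notin K$, it has for each $s$ a vertex $v$ in some row $j\in Y_{is}$. The set $M_v$ is a part of $\pi_j$ and lies in a part of $\pi_i$. Thus the bijection is admissible, a contradiction. So the Radon number is at most $r$, and $m(r)\geq d+1=2^{r-1}$.
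\end{proof}

\medskip

{\em Remark.} We have not determined the exact value of $m(r)$, nor whether $m(r)/2^r$ converges. Our use of Ramsey's theorem gives a poor dependence of $\beta$ on $\alpha$, and we do not know whether the factor $r^{O(\log r)}$ in Theorem \ref{colorful} is needed. Let us finally record a consequence of Theorem \ref{main}. For intersection-closed set systems, a fractional Helly theorem for $m$-tuples implies a $(p,q)$ theorem for all $p\geq q\geq m$ \cite[Theorems 8 and 9]{akmm}. This extends the range of the $(p,q)$ theorem in \cite{HL} as follows.

\begin{theorem}
Let $r\geq3$ and $p\geq q\geq C2^r$. Let $F$ be a finite family of non-empty convex sets in a space with Radon number at most $r$, such that any $p$ members include $q$ with a common point. Then $F$ can be pierced by a number of points that depends only on $p$, $q$ and $r$.
\end{theorem}

\end{document}
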